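\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Size of Sparse Filtrations for Convex Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any convex metric on $\R^d$, the sparse nerve filtration of Cavanna, Jahanseir, and Sheehy approximates the barcode of the offsets of $n$ points to within a factor $1+\e$, using $n(1/\e)^{O(d^2)}$ simplices.
We show that in every sufficiently large dimension, the optimal worst-case size of such an approximation is $n(1/\e)^{d-3}$, up to a factor $O(\log^3(1/\e))$.
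In every dimension $d\ge 3$, the optimal exponent lies between $d-3$ and $d-1$.
\end{abstract}

\section{Introduction}

Growing a ball around each point of a finite set $P\subset\R^d$ produces a nested family of shapes, the \emph{offsets} of $P$.
The persistence barcode of this family records the scales at which holes form and fill in.
It can be read off from the \v Cech filtration, but that filtration is usually too large to build, and so one looks for a sparse filtration with nearly the same barcode.
Cavanna, Jahanseir, and Sheehy~\cite{cjs} gave a construction that works for every convex metric.
It is a $(1+\e)$-approximation and has $n(1/\e)^{O(kd)}$ simplices of dimension $k$, so the whole barcode takes $n(1/\e)^{O(d^2)}$ simplices.
The dependence on $n$ is optimal.
This paper is about the dependence on $\e$.

We prove the following results, in which implied constants depend only on $d$.
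\begin{enumerate}
  \item For every convex metric and every set of $n$ points, there is a $(1+\e)$-approximate filtration with
  \[
    O\bigl(n\,\e^{-(d-3)}\log^3(1/\e)\bigr)
  \]
  simplices in total, provided that $d$ exceeds an absolute constant.
  The same construction gives the exponent $d-2$ for $d\ge 36$, and $d-1$ for all $d\ge3$ (Theorem~\ref{thm:main}).
  \item For every $d\ge 4$, there is a polyhedral norm for which $\Omega(n\,\e^{-(d-3)})$ simplices are needed, however the filtration is built (Theorem~\ref{thm:lower}).
  So the exponent $d-3$ is optimal.
  \item Some restriction on $d$ is necessary: in $\R^3$ the exponent is at least $1/2$ (Proposition~\ref{prop:three}).
\end{enumerate}

The filtration is a mesh that is refined only where the distance to $P$ has valleys in almost all directions.
The exponent comes from showing that each input point is responsible for a set of such places of codimension three.
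In the typical case, one condition says that the place lies on a ridge of the ball around that point, and two more say that two other balls arrive there at the same time.
Most of the work goes into making this count uniform over all norms.

The threshold that our proof gives for the exponent $d-3$ is very large, namely $10^{12}$, and below it we do not determine the exponent exactly.
Our bounds are in terms of the ambient dimension rather than the doubling dimension of $P$.
They concern size, and we make no claim about running time.

\paragraph{Related Work.}
Linear-size approximations began with the meshing approach of Hudson et al.~\cite{hmos} and the sparse Rips filtration of Sheehy~\cite{sheehy13}.
Versions for \v Cech and Delaunay filtrations followed~\cite{ks,bs,cjs,sheehy21}.
The closest upper bound we know is that of Choudhary, Kerber, and Raghvendra~\cite{ckr-digital}.
For the Euclidean norm, they replace the balls by pixels, which takes $O(n\e^{-d})$ simplices at a single scale and $n\e^{-O(d)}$ over all scales.
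From~\cite{hmos,ckr-digital} we take the idea of filtering a mesh with Steiner points, and from~\cite{hmos} that of treating isolated clusters separately.
Counting mesh cells by integrating a sizing function goes back to Ruppert~\cite{ruppert}.

Lower bounds on the size of approximations are known when the dimension grows with $n$~\cite{ckr-poly} and for general metric spaces~\cite{mccabe}.
In fixed dimension, Edelsbrunner and Pach~\cite{ep} determined the maximum Betti numbers of Euclidean \v Cech complexes, and Edelsbrunner, Kahle, and Kanazawa~\cite{ekk} asked how persistent those holes can be.
Our lower bounds use other norms and say nothing about that question.
Grid-like constructions related to ours appear in the work of Aronov on Voronoi diagrams~\cite{aronov} and of Aronov et al.\ on unions of translates~\cite{acdg}, where the holes are not required to persist.

\section{Background}

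\paragraph{Metrics and Norms.}
A metric on $\R^d$ is \emph{convex} if it is convex in each argument.
Witzgall~\cite{witzgall} proved that every such metric comes from a norm, so we fix a norm $\|\cdot\|$.
Its closed balls are written $\ball(p,\alpha)$, and the offsets are $P^\alpha:=\bigcup_{p\in P}\ball(p,\alpha)$.
The Euclidean norm is $|\cdot|$, and its balls are written $B(z,r)$.
A number is \emph{dyadic} if it is an integer power of two.

For the upper bounds, we may replace the norm by a polyhedral one within a factor $1+\e$.
Then every set whose volume we take is semialgebraic, and hence measurable.
By John's theorem, we may also assume that $|x|/\sqrt d\le\|x\|\le|x|$.

\paragraph{Barcodes.}
Homology is taken over a field.
As in~\cite{cjs}, two barcodes are \emph{$c$-approximations} of each other if some partial matching covers every bar whose ratio of death to birth exceeds $c$ and changes endpoints by a factor at most $c$.
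We call an inclusion of filtrations a \emph{$c$-equivalence} if every element of the kernel or cokernel of the induced map on homology at scale $\alpha$ vanishes by scale $c\alpha$.
By the Induced Matching Theorem~\cite{bl}, the two barcodes are then $c$-approximations, provided that all homology groups have finite dimension.

\paragraph{\v Cech Filtrations and Greedy Permutations.}
The \v Cech complex $\cech_\alpha(P)$ is the nerve of the balls $\ball(p,\alpha)$.
By the functorial Nerve Theorem~\cite{bkrr}, $\{\cech_\alpha(P)\}$ and $\{P^\alpha\}$ have the same barcode.
A \emph{greedy permutation} orders $P$ by repeatedly choosing the point farthest from those already chosen.
That distance is the \emph{insertion radius} of the point, and it is $\infty$ for the first point.
Every point of $P$ is at distance less than $t$ from a point of insertion radius at least $t$.

\paragraph{Caps.}
Let $D\subseteq B(0,1)$ be the unit ball of the dual norm.
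For $a\in\R^d$, the affine function $\gamma_a(u):=\|a\|-\ip ua$ is nonnegative on $D$ and vanishes at some point of $D$.
The \emph{cap} of $a$ of depth $s$ is the convex set
\[
  C_s(a):=\{u\in D\mid \gamma_a(u)\le s\}.
\]
Directly from the definition,
\begin{gather}
  C_s(a)\subseteq C_{s+2|a-a'|}(a'),\qquad C_{ts}(ta)=C_s(a)\quad(t>0),\label{eq:move}\\
  \|a+y\|\ge\|a\|+\ip uy-s\qquad\text{for all }u\in C_s(a).\label{eq:sub}
\end{gather}
A set is \emph{$(j,\omega)$-thin} if it lies within Euclidean distance $\omega$ of an affine flat of dimension less than $j$, and \emph{$(j,\omega)$-thick} otherwise.
By John's theorem, a $(j,\omega)$-thick convex set contains a $j$-dimensional disk of radius $\Omega(\omega)$.

We also use a consequence of the Cauchy--Binet formula.
For every $j$-dimensional subspace $E$, there is a $j$-dimensional coordinate subspace $W$ such that the orthogonal projections $E\to W$ and $W\to E$ have inverses of norm $O(1)$.

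\section{Valleys}\label{sec:valleys}

This section works at a single scale.
Let $Q$ be a set of $m$ points and let $f(x):=\min_{p\in Q}\|x-p\|$.
Fix $0<\rho\le1/10$ and $0<\eta\le\eta_0$.
Here $\eta_0\le1/4$ depends only on $d$ and is small enough that a factor of $\eta$ absorbs any implied constant in this section.

We consider only points $z$ with $1/2\le f(z)\le3$.
A \emph{witness} of $z$ is a point $p\in Q$ with $\|z-p\|\le f(z)+2\rho$.
When $z$ is understood, we write $C_s(p)$ and $\gamma_p$ for $C_s(z-p)$ and $\gamma_{z-p}$.

A \emph{valley} at $z$ consists of points $x^-,x,x^+\in B(z,\rho)$ such that $x\in[x^-,x^+]$ and
\[
  f(x^\pm)>f(x)+2\rho\eta .
\]
Its \emph{direction} is the unit vector $v$ pointing from $x^-$ to $x^+$.
Each valley comes with an \emph{owner} $p\in Q$ nearest to $x$, and with two \emph{slopes} $w^\pm\in C_0(x^\pm-p)$.
The owner is a witness of $z$, and \eqref{eq:move} and~\eqref{eq:sub} give
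\begin{equation}\label{eq:slopes}
  w^\pm\in C_{2\rho}(p),\qquad \ip{w^+}v\ge\eta,\qquad \ip{w^-}v\le-\eta .
\end{equation}
A valley is \emph{orthogonal} to a set if its direction is orthogonal to the linear span of that set.
The point $z$ is \emph{$b$-rough} if, for every subspace $A$ of dimension at most $b$, some valley at $z$ is orthogonal to $A$.
Our goal is Proposition~\ref{prop:rough}, which bounds the volume of the set of rough points.

\subsection{Thick Caps Are Rare}

The first lemma is a quantitative form of the classical fact that a convex function has a $j$-dimensional subdifferential only on a set of codimension $j$~\cite{ak}.

\begin{lemma}[Cap Lemma]\label{lem:cap}
Let $0<s\le R$ and $0<\omega\le1$, and let $\lambda$ be a constant.
The vectors $a$ in a ball of radius $R$ for which $C_{\lambda s}(a)$ is $(j,\omega)$-thick can be covered by $O((R/s)^{d-j}\omega^{-2j})$ balls of radius $s$.
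\end{lemma}
\begin{proof}
Let $X$ be the $s$-neighborhood of this set and let $s'=(\lambda+2)s$.
It suffices to show that $\vol X=O(R^{d-j}s^j\omega^{-2j})$.
By~\eqref{eq:move}, $C_{s'}(a)$ is $(j,\omega)$-thick for all $a\in X$.
So its projection to some coordinate $j$-subspace $W$ contains a ball of radius $c\omega$, for a constant $c>0$, centered at a point $u_0$ of a fixed grid with $O(\omega^{-j})$ points.
Classify $a$ by the pair $(W,u_0)$.

Let $a\ne a'$ be in the same class, with $a'-a\in W$.
Choose $u\in C_{s'}(a)$ projecting to $u_0+c\omega(a'-a)/|a'-a|$, and $u'\in C_{s'}(a')$ projecting to $u_0$.
Adding two instances of~\eqref{eq:sub} gives $c\omega|a'-a|=\ip{u-u'}{a'-a}\le2s'$.
So a class meets each translate of $W$ in a set of diameter $O(s/\omega)$, and Fubini's theorem completes the proof.
\end{proof}

\subsection{Walking Along a Ray}

Fix $p\in Q$ and a subset $X$ of the shell $\{x\mid 1/4\le\|x-p\|\le5\}$.
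The \emph{shadow} $Y$ of $X$ is the part of the shell covered by the rays from $p$ that meet $X$.
If each ray meets $X$ in a set of length at most $\ell$, then polar coordinates give
\begin{equation}\label{eq:polar}
  \vol X=O(\ell\vol Y).
\end{equation}
By~\eqref{eq:move}, thickness of caps passes from $X$ to $Y$ at the cost of a constant factor in depth.
So the Cap Lemma bounds $\vol Y$.
The next two lemmas bound $\ell$.

\begin{lemma}\label{lem:fine}
Let $j\le b$ and $0<h\le1$.
Let $X$ be a set of $b$-rough points $z$ such that $p$ is a witness of $z$ and $C_h(z-p)$ is $(j,\eta/4)$-thin.
Then each ray from $p$ meets $X$ in length $O(\rho h^{-1}\eta^{-j-1})$.
\end{lemma}
\begin{proof}
Write the ray as $p+te$ with $\|e\|=1$, and fix a point $p+t_0e\in X$.
Then $t_0\le4$, and $C_h(t_0e)$ lies within $\eta/4$ of a subspace $A$ of dimension at most $j$.
Let $\pi$ be the orthogonal projection onto $A$.
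At each $z=p+te\in X$, choose a valley $(x^-,x,x^+)$ orthogonal to $A$, and record $\pi(x-z)$ and $f(x)-t$.
Both records have size $O(\rho)$.
If the lemma fails, the pigeonhole principle gives points $z$ and $z'=z+\Delta e$ with $\Delta\ge8\rho/h$ whose records differ by at most $\rho\eta/2$.

Let $x$ be the middle point and $q$ the owner of the valley at $z$, and let $(y^-,y,y^+)$ be the valley at $z'$.
The vector $\xi=(y^+-z')-(x-z)$ satisfies $|\xi|\le2\rho$ and $|\pi\xi|\le\rho\eta/2$.
For $u\in C_0(y^+-q)$, we have
\[
  f(x)+\Delta+\tfrac32\rho\eta\le f(y)+2\rho\eta<\|y^+-q\|\le f(x)+\ip u{\Delta e+\xi}.
\]
Thus $\Delta\gamma_e(u)+\frac32\rho\eta<\ip u\xi\le2\rho$.
It follows that $\gamma_e(u)\le h/4$, so $u\in C_h(t_0e)$.
But then $\ip u\xi\le\rho\eta/2+2\rho\cdot\eta/4=\rho\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $8\rho<\delta\le1$ and $\kappa>0$.
Suppose each $z\in X$ has the witness $p$ and also some witness $q$ with $C_\kappa(p)\cap C_\delta(q)=\emptyset$.
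Then each ray from $p$ meets the $\delta/100$-neighborhood of $X$ in length $O(\delta/\kappa)$.
\end{lemma}
\begin{proof}
Let $x$ and $x+t(x-p)$, with $t>0$, be within $\delta/100$ of points $z$ and $z'$ of $X$, respectively.
Then $t\le20$, so $z_t=z+t(z-p)$ is within $\delta/4$ of $z'$.
Let $q$ be the second witness of $z$.
If $t\ge\delta/\kappa$, then
\[
  \|z_t-p\|-\|z_t-q\|=\|z-p\|-\|z-q\|+\min_{D}(\gamma_q+t\gamma_p)\ge\delta-2\rho .
\]
So $\|z'-p\|-\|z'-q\|\ge\delta/2-2\rho>2\rho$, and $p$ is not a witness of $z'$.
Hence $t<\delta/\kappa$.
\end{proof}

\subsection{Three Witnesses Suffice}

The next lemma treats the typical case, in which a ridge and two ties give three independent conditions.

\begin{lemma}\label{lem:three}
Let $d\ge7$, $p\in Q$, $s>0$, and $0<\theta\le\eta$.
Let $X$ be the set of points $z$ that have witnesses $p,q,q'$ and points $w^\pm\in C_{2\rho}(p)$ and $\bar w^\pm\in D$ such that
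\begin{enumerate}
  \item $w^\pm$ and $\bar w^\pm$ span a tetrahedron of volume at least $\theta$, with affine hull $\Pi$,
  \item $C_s(q)$ lies within $\theta^4$ of the line through $\bar w^\pm$, and
  \item $C_s(q')$ is $(4,\theta^4)$-thin and is at distance at least $\theta$ from $\Pi$.
\end{enumerate}
Then $X$ meets each ball of radius $s$ in volume $O(s^{d-3}\rho^3\theta^{-105})$.
\end{lemma}
\begin{proof}
It suffices to treat a ball of radius $s/4$.
Let $\sigma=\theta^4$.
For $z\in X$, put
\[
  N_1=\{w^+-w^-\},\qquad N_2=C_s(q)-w^+,\qquad N_3=C_s(q')-w^+ .
\]
Choose unit vectors as follows: $e_1$ is parallel to $w^+-w^-$; $e_2$ is parallel to $\Pi$ and orthogonal to $w^+-w^-$ and $\bar w^+-\bar w^-$; and $e_3$ points along the shortest segment from $\Pi$ to $C_s(q')$.
With suitable signs, every $n\in N_i$ satisfies
\begin{equation}\label{eq:tri}
  \ip n{e_i}=\Omega(\theta)>0\qquad\text{and}\qquad\ip n{e_j}=O(\sigma)\quad\text{for }j>i .
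\end{equation}
The sets $N_i$ lie within $\sigma$ of a $7$-dimensional subspace $E$.
Replace each $e_i$ by a vector of length $O(1)$ in a coordinate $7$-subspace that has the same projection to $E$, and round it to the grid of spacing $\sigma$.
This preserves~\eqref{eq:tri}, which also implies that the $e_i$ are linearly independent.
Classify $z$ by these three vectors and by the three numbers $\ip{w^+}{e_i}$ rounded to multiples of $\sigma$.
There are $O(\sigma^{-24})=O(\theta^{-96})$ classes.

Let $z$ and $z'$ be in the same class, with $y=z'-z=\sum\lambda_ie_i$, and let $\Lambda=\max|\lambda_i|$.
We claim that each set $N_i$ of $z$ contains a vector $n$ with $\ip ny\ge-O(\rho+\sigma\Lambda)$.
For $i=1$, two instances of~\eqref{eq:sub} give $\ip{w^+(z')-w^-(z)}y\ge-4\rho$, and replacing $w^+(z')$ by $w^+(z)$ changes the left side by $O(\sigma\Lambda)$.
For $i=2$, take $u\in C_0(z'-q)\subseteq C_s(z-q)$.
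Because $p$ is a witness of $z'$ and $q$ is a witness of $z$,
\[
  \ip uy\ge\|z'-q\|-\|z-q\|\ge\|z'-p\|-\|z-p\|-4\rho\ge\ip{w^+}y-6\rho .
\]
The case $i=3$ is the same with $q'$ in place of $q$.

If $\lambda_i\le0$, then the claim and~\eqref{eq:tri} give
\[
  \theta|\lambda_i|=O\Bigl(\rho+\sigma\Lambda+\sum_{j<i}|\lambda_j|\Bigr).
\]
If $\lambda_i>0$, exchanging $z$ and $z'$ gives the same bound.
So $\Lambda=O(\theta^{-3}(\rho+\sigma\Lambda))$, and hence $\Lambda=O(\rho\theta^{-3})$.
By Fubini's theorem, each class has volume $O(s^{d-3}\rho^3\theta^{-9})$.
\end{proof}

\subsection{How to Choose the Witnesses}

The hypotheses of Lemma~\ref{lem:three} can fail.
We show that they fail only at depths where the cap of a suitable witness is thick enough to make up for the loss.
Throughout this subsection,
\[
  L=12000,\qquad M=4L,\qquad b=10^6,\qquad d>b .
\]

For a dyadic $h\le1$, call a vector $a$ \emph{$h$-tame} if $h\le\eta$, the cap $C_h(a)$ is $(M,\eta/4)$-thin, and the cap $C_{h^L}(a)$ is $(4,h^{L/16})$-thin.
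Put $R=h^L$, so that $R^4=h^M$.
The vectors of length $O(1)$ that are not $h$-tame can be covered by
\begin{equation}\label{eq:wild}
  O\bigl(R^{7/2-d}\eta^{-2M}\bigr)\quad\text{balls of radius }R .
\end{equation}
This is trivial if $h>\eta$.
Otherwise, it follows from the Cap Lemma applied to each of the two caps, and it remains true if their depths are multiplied by a constant.

Let $h_0$ be the smallest dyadic number with $h_0^L\ge2\rho$.
Fix a $b$-rough point $z$ such that $z-p$ is $h_0$-tame for every witness $p$.
The \emph{index} of a witness $p$ is the largest dyadic $h\ge h_0$ such that $z-p$ is $h'$-tame for all dyadic $h'\in[h_0,h]$.
So $h\le\eta$, and $z-p$ is not $2h$-tame.
For each witness $p$ of index $h$, fix a flat of dimension less than $M$ such that $C_h(p)$ lies within $\eta/4$ of it, and call it the \emph{flat of $p$}.
The index of a valley is that of its owner.

\begin{lemma}\label{lem:separate}
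Let $p$ be a witness of index $h$, and let $w^\pm$ be the slopes of a valley orthogonal to the flat of $p$.
Then $\gamma_p>h$ on the segment $[w^-,w^+]$, and $\gamma_p>h/2$ at every point of $D$ within $h^2$ of the line through $w^\pm$.
\end{lemma}
\begin{proof}
Let $v$ be the direction of the valley.
We have $|\ip uv|\le\eta/4$ for $u\in C_h(p)$, so~\eqref{eq:slopes} gives $\gamma_p(w^\pm)>h$.
This proves the first claim.
Now let $u\in C_h(p)$ be within $h^2$ of a point $u'$ of the line.
Then $|\ip{u'}v|\le\eta$, so $u'$ is on the segment and $\gamma_p(u)>h-O(h^2)$.
\end{proof}

We next choose nine valleys.
For a subspace $A$ of dimension at most $6(M+6)$, consider the largest index of a valley orthogonal to $A$.
Let $h_*$ be the minimum of this quantity, attained by $A_0$, and let $\zeta=h_*^{L/16}=h_*^{750}$.
For $j=1,\ldots,9$ in turn, take a valley of largest index among those orthogonal to $A_1,\ldots,A_{j-1}$ and, if $j\ge7$, also to $A_0$.
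Denote its owner, index, direction, and slopes by $q_j$, $h_j$, $v_j$, and $w_j^\pm$.
Let $A_j$ be the linear span of the following:
\begin{enumerate}
  \item the slopes $w_j^\pm$ and the flat of $q_j$, and
  \item if $j\le6$, a $3$-flat such that $K_j:=C_{h_*^L}(q_j)$ lies within $\zeta$ of it.
\end{enumerate}
Each of $A_1,\ldots,A_9$ has dimension at most $M+6$, and $14(M+6)\le b$, so all nine valleys exist.
By the choice of $h_*$,
\[
  h_1\ge\cdots\ge h_6\ge h_*\ge h_7\ge h_8\ge h_9 .
\]
In particular, $z-q_j$ is $h_*$-tame for $j\le6$, so the $3$-flats exist.
Write $\gamma_j$ for $\gamma_{q_j}$ and $\ell_j$ for the line through $w_j^\pm$.
Let $o_j$ be the point of $[w_j^-,w_j^+]$ with $\ip{o_j}{v_j}=0$.
By Lemma~\ref{lem:separate}, $\gamma_i(o_j)>h_i$ whenever $i<j$.

\begin{lemma}\label{lem:helper}
There is an $i\in\{2,\ldots,6\}$ such that the following holds for every $l\in\{7,8,9\}$.
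The points $w_i^\pm$ and $w_l^\pm$ span a tetrahedron of volume at least $h_i^{35}$, and for some $k<i$, the cap $K_k$ is at distance at least $h_i^{35}$ from their affine hull $\Pi$.
\end{lemma}
\begin{proof}
Call $i$ \emph{blocked} if some $y_i\in K_1$ has $\gamma_i(y_i)\ge h_i^5$ and $\gamma_k(y_i)\le h_i^{30}$ for all $k<i$.
Suppose that $2,\ldots,6$ are all blocked, and expand the determinant of the matrix $(\gamma_k(y_i))_{2\le k,i\le6}$.
If $i$ is the largest element moved by a permutation, then the term of that permutation contains an entry of column $i$ that is at most $h_i^{30}$.
So it is $O(h_i^{30}/h_i^{25})$ times the diagonal term.
Hence the determinant is at least $h_*^{25}/2$.
However, the five points $y_i$ are within $\zeta$ of a $3$-flat, and five points of a $3$-flat are affinely dependent.
So the determinant is $O(\zeta)$, a contradiction.

Fix an $i$ that is not blocked, and put $h=h_i$.
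Consider the affine map
\[
  \Psi(u)=\bigl(\ip u{v_l},\ \gamma_i(u),\ \ip u{v_i}\bigr).
\]
Its linear part sends the vectors $w_l^+-w_l^-$, $o_l-o_i$, and $w_i^+-w_i^-$ to the columns of a matrix of the form
\[
  \begin{pmatrix}\ge2\eta&0&0\\O(1)&\ge h-2\rho&O(\rho)\\O(1)&O(1)&\ge2\eta\end{pmatrix}.
\]
Since $2\rho\le h^L$ and $h\le\eta$, the determinant is at least $h^3$.
So the tetrahedron has volume $\Omega(h^3)$, and the inverse of $\Psi|_\Pi$ is $O(h^{-3})$-Lipschitz.

Suppose that for every $k<i$, some $u_k\in K_k$ is within $h^{35}$ of $\Pi$.
Put $g_k=\gamma_i(u_k)\ge0$.
Both $v_i$ and $v_l$ are orthogonal to $A_k$, so $\Psi(u_k)=(0,g_k,0)+O(\zeta)$.
Also $\Psi(o_i)=O(\rho)$.
Therefore
\[
  u_k=o_i+g_ke+O(h^{32})
\]
for a vector $e$ of length $O(h^{-3})$ that does not depend on $k$.
Because $\gamma_k(o_i)>h$ and $\gamma_k(u_k)\le\zeta$, we have $|u_k-o_i|=\Omega(h)$, and so $g_k=\Omega(h^4)$.

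If $g_k\le g_{k'}$, then $u_k=\lambda o_i+(1-\lambda)u_{k'}+O(h^{32})$ for some $\lambda\in[0,1]$.
Applying $\gamma_k$, which is nonnegative on $D$, gives $\lambda=O(h^{31})$.
So all the points $u_k$ are within $O(h^{31})$ of $u_1$.
Then $y_i=u_1$ shows that $i$ is blocked, a contradiction.
\end{proof}

The next lemma selects the witness to which $z$ will be charged.

\begin{lemma}[Charging Lemma]\label{lem:charge}
There are a witness $p$ of $z$, of index $h$, and dyadic numbers $\theta\in[h^{35},\eta]$ and $\delta\in(\rho/2,1]$ with the following properties, where $R=h^L$ and $\omega=h^{142}$.
\begin{enumerate}
  \item If $\delta>\rho$, then $z$ satisfies the conditions of Lemma~\ref{lem:three} for $p$, $\theta$, and every $s\le\delta$.
  \item If $\delta<R$, then $C_{4\delta}(p)$ is $(2,\omega)$-thick, and there is a dyadic $\kappa\in[\delta,R]$ such that $\kappa=R$ or $C_{2\kappa}(p)$ is $(3,\omega)$-thick.
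  \item If moreover $\delta>8\rho$ and $\kappa>4\delta$, then some witness $q$ has $C_\kappa(p)\cap C_\delta(q)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $i$ from Lemma~\ref{lem:helper}, and let $J=\{i,7,8,9\}$.
For $l\in J$, let $\delta_l$ be the largest dyadic $s\le h_*^L$ such that $s\le\rho$ or $C_s(q_l)$ lies within $h_l^{140}$ of $\ell_l$.
Choose $j\in J$ with $\delta_j$ minimum, taking the largest such $j$.
Set $p=q_j$, $h=h_j$, $\delta=\delta_j$, and $\theta=h_i^{35}$.
If $\delta>\rho$, then
\begin{equation}\label{eq:straight}
  C_\delta(q_l)\text{ lies within }h_l^{140}\le\theta^4\text{ of }\ell_l\text{ for all }l\in J .
\end{equation}

For the first clause, take $q=q_9$ if $j=i$, and $q=q_i$ otherwise.
Let $q'$ be the witness $q_k$ that Lemma~\ref{lem:helper} provides for this pair.
The three conditions follow from that lemma, from~\eqref{eq:straight}, and from $\zeta\le\theta^4$.

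For the second clause, note that $\delta=h_*^L$ would force $j=9$ and hence $\delta\ge R$.
So $\delta<h_*^L$, and $C_{2\delta}(p)$ has a point farther than $h^{140}$ from $\ell_j$.
Together with $w_j^\pm$, this point spans a triangle in $C_{4\delta}(p)$ of area at least $h^{141}$.
So this cap is $(2,\omega)$-thick.
Let $\kappa$ be the largest dyadic number at most $R$ such that $\kappa\le4\delta$ or $C_\kappa(p)$ is $(3,\omega)$-thin.
It has the stated property.

It remains to prove the third clause.
If $j<9$, then Lemma~\ref{lem:separate} and~\eqref{eq:straight} give $\gamma_p>h/2\ge\kappa$ on $C_\delta(q_9)$, so we may take $q=q_9$.

Now let $j=9$, and suppose that $C_\kappa(p)$ meets $C_\delta(q_l)$ for each $l\in\{i,7,8\}$.
As $v_9$ is orthogonal to $\ell_l$, a common point has inner product at most $h_l^{140}$ with $v_9$ in absolute value.
Moving it by $O(h_l^{139})$ toward $w_9^+$ or $w_9^-$ gives a point $y_l$ of the slice $Z=C_\kappa(p)\cap v_9^\perp$.
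By Lemma~\ref{lem:separate}, for $l,l'\in\{i,7,8\}$ with $l<l'$,
\[
  \gamma_l(y_{l'})\ge h_l/3,
\]
and for each $l\in\{i,7,8\}$,
\[
  \gamma_l(y_l)=O(h_l^{139}),\qquad\gamma_l(o_9)>h_l .
\]
The cap $C_\kappa(p)$ lies within $\omega$ of a plane and contains $w_9^\pm$.
So by~\eqref{eq:slopes}, $Z$ lies within $O(\omega/\eta)=O(h^{141})$ of a line.
The slice $Z$ contains $o_9$, and along this line two of the three points, say $y_l$ and $y_{l'}$ with $l<l'$, are on the same side of $o_9$.
Up to an error $O(h^{141})$, one of them is a convex combination of $o_9$ and the other.

If that one is $y_l$, then $\gamma_l(y_l)\ge h_l/4$, which is false.
Otherwise $y_{l'}=\lambda o_9+(1-\lambda)y_l+O(h^{141})$ with $\lambda\in[0,1]$.
Applying $\gamma_{l'}$ gives $\lambda=O(h_{l'}^{138})$.
Then $\gamma_l(y_{l'})=O(h_l^{138})$, which is also false.
\end{proof}

\subsection{The Volume of the Rough Set}

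\begin{proposition}\label{prop:rough}
The set of $b$-rough points has volume
\begin{enumerate}
  \item $O(m\rho\,\eta^{-2})$ if $b=0$,
  \item $O(m\rho^2\eta^{-9}\log(1/\rho))$ if $b=2$, and
  \item $O(m\rho^3\eta^{-144001}\log^2(1/\rho))$ if $b=10^6<d$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $p$ owns a valley at $z$, then $C_{2\rho}(p)$ is $(1,\eta/2)$-thick by~\eqref{eq:slopes}.
So the first bound follows from the Cap Lemma.

For the second bound, charge $z$ to such an owner $p$ and to the largest dyadic $h\le1$ such that $h\le\rho$ or $C_h(p)$ is $(2,\eta/4)$-thin.
Let $X$ be the set charged to $(p,h)$.
By the Cap Lemma with $j=2$, or trivially if $h=1$, the shadow of $X$ is covered by $O(h^{2-d}\eta^{-4})$ balls of radius $h$.
By the Cap Lemma with $j=1$, it has volume $O(h^{d-1}\rho\eta^{-2})$ in each of them.
Each ray meets $X$ in length $O(\rho h^{-1}\eta^{-3})$, by Lemma~\ref{lem:fine}, or trivially if $h\le\rho$.
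So~\eqref{eq:polar} gives $\vol X=O(\rho^2\eta^{-9})$, and there are $O(\log(1/\rho))$ values of $h$.

We turn to the third bound.
By~\eqref{eq:wild}, the points $z$ with a witness $p$ such that $z-p$ is not $h_0$-tame have total volume $O(m\rho^{7/2}\eta^{-2M})$.
The Charging Lemma applies to all other rough points.
Let $X$ be the set of those that satisfy its conclusions for a given $p$, $h$, $\theta$, $\delta$, and, if $\delta<R$, a given $\kappa$.

If $\delta\ge R$, cover $X$ using~\eqref{eq:wild} for $2h$, and apply Lemma~\ref{lem:three} with $s=R$.
This gives $\vol X=O(R^{1/2}\rho^3\theta^{-105}\eta^{-2M})$.

If $\delta<R$, let $X'$ be the $\delta/100$-neighborhood of $X$, and let $Y$ be the shadow of $X'$.
Cover $Y$ by balls of radius $R$ using~\eqref{eq:wild}.
Then refine to radius $\kappa$ and to radius $\delta$, using the Cap Lemma with $j=3$ and $j=2$.
We obtain
\begin{align*}
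  \vol Y&=O\Bigl(R^{7/2-d}\eta^{-2M}\cdot(R/\kappa)^{d-3}\omega^{-6}\cdot(\kappa/\delta)^{d-2}\omega^{-4}\cdot\delta^d\Bigr)\\
  &=O\bigl(R^{1/2}\kappa\,\delta^2\omega^{-10}\eta^{-2M}\bigr).
\end{align*}
There are two subcases.
If $\delta\le8\rho$, then by Lemma~\ref{lem:fine} and $\kappa\le h$, each ray meets $X$ in length $O(\rho\kappa^{-1}\eta^{-M-1})$.
So $\vol X=O(R^{1/2}\rho^3\omega^{-10}\eta^{-3M-1})$.
If $\delta>8\rho$, then each ray meets $X'$ in length $O(\delta/\kappa)$, by Lemma~\ref{lem:coarse}, or trivially if $\kappa\le4\delta$.
So $X$ is covered by
\[
  O(\delta^{-d}\vol X')=O(R^{1/2}\delta^{3-d}\omega^{-10}\eta^{-2M})
\]
balls of radius $\delta$.
Applying Lemma~\ref{lem:three} in each of them gives $\vol X=O(R^{1/2}\rho^3\omega^{-10}\theta^{-105}\eta^{-2M})$.

We have $R^{1/2}\omega^{-10}\theta^{-105}\le h^{6000-1420-3675}\le h$, so in every case $\vol X=O(h\rho^3\eta^{-3M-1})$.
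There are $O(\log(1/h))$ values of $\theta$, so the sum over $\theta$ and $h$ converges.
Finally, there are $m$ choices of $p$ and $O(\log(1/\rho))$ choices of each of $\delta$ and $\kappa$.
\end{proof}

\section{Sparse Filtrations}\label{sec:sparse}

In this section, $\e$ is smaller than a constant depending on $d$.
We first mesh a point set that has no isolated clusters, and then reduce the general case to this one.

For $U\subseteq P$, let $\gap_P(U)$ be the distance from $U$ to $P\setminus U$, with $\gap_P(P)=\infty$.
Gaps and diameters of subsets of $P$ are measured in $\|\cdot\|$.
Call $P$ \emph{tight} if no $U$ with $1<|U|<|P|$ has $\diam U\le(\e/4)\gap_P(U)$.

\subsection{The Mesh}

Let $P$ have $n\ge2$ points.
Let $\mu_p$ be a quarter of the distance from $p\in P$ to its nearest neighbor, and define
\[
  \phi(x):=\min_{p\in P}\max\{\|x-p\|,\mu_p\}.
\]
This function is positive and $1$-Lipschitz, and it equals $\max\{\|x-p\|,\mu_p\}$ on $\ball(p,2\mu_p)$.
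Let $\Omega$ be a cube of side $O(\diam P)$ that contains $P^{\diam P}$, and let $F^\alpha=\{x\in\Omega\mid\phi(x)\le\alpha\}$.

The inclusion $F^\alpha\cup P\subseteq P^\alpha$ is a homotopy equivalence.
Indeed, for $\alpha\le\diam P$, it only replaces some isolated balls by their centers.
For larger $\alpha$, both sets are star-shaped.

Fix $b\in\{0,2,10^6\}$ with $b<d$.
A \emph{dip} is a triple with $x\in[x^-,x^+]$ and $\phi(x^\pm)>(1+\e)\phi(x)$.
A Euclidean ball is \emph{simple} if there is a subspace $A$ of dimension at most $b$ such that the ball contains no dip with $x^+-x^-$ orthogonal to $A$.
Let $r(z)$ be the supremum of the radii $r\le\phi(z)/10$ for which $B(z,r)$ is simple.
A ball inside a simple ball is simple, so $r$ is $1$-Lipschitz.
The ball $B(z,\e\phi(z)/4)$ contains no dip, so
\[
  \tau(z):=\frac{r(z)}{\e\phi(z)}\ge\frac14 .
\]

Choose a maximal family of disjoint balls $B(z,r(z)/100)$ with centers in $\Omega$, and perturb the centers slightly into general position.
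Take their Euclidean Voronoi diagram, clipped to $\Omega$.
By maximality, the cell of $z$ lies in $B(z,r(z)/30)$.
So adjacent centers have comparable values of $r$ and of $\phi$, and by packing, each cell has $O(1)$ neighbors.

For each center $z$, take a subspace $A$ that makes $B(z,r(z)/2)$ simple.
For each vector in an orthonormal basis of $A$, take a family of hyperplanes normal to it, with spacing $\e\phi(z)/(100b)$.
Cut each face of the clipped diagram by the hyperplanes of all the cells that contain it, and call the resulting convex polytopes \emph{pieces}.
The boundary of a piece is a union of pieces.
For any points $y,y'$ in a piece and any $x\in[y,y']$,
\begin{equation}\label{eq:qc}
  \min\{\phi(y),\phi(y')\}\le(1+2\e)\phi(x).
\end{equation}
To see this, take $z$ and $A$ for a cell containing the piece, and project $y$ and $y'$ onto $x+A^\perp$.
They move by at most $\e\phi(z)/100$ and stay in $B(z,r(z)/2)$, where they cannot form a dip with $x$.

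Let $G^\alpha$ be the union of the pieces contained in $F^\alpha$, and define
\[
  S^\alpha:=G^\alpha\cup P .
\]
A piece containing $p\in P$ lies in $\ball(p,\mu_p)$, where $\phi$ is constant.
So we can take a barycentric subdivision of the pieces that has the points of $P$ among its vertices.
This makes $\{S^\alpha\}$ a simplicial filtration.

\begin{lemma}\label{lem:push}
The barcode of $\{S^\alpha\}$ is a $(1+2\e)^d$-approximation to that of $\{P^\alpha\}$.
\end{lemma}
\begin{proof}
Let $c=1+2\e$.
We show by downward induction on $j$ that, for $\beta=c^{d-j}\alpha$, the set $F^\alpha$ can be deformed inside $F^\beta$, keeping $G^\alpha$ fixed, into the union of $G^\beta$ and the pieces of dimension at most $j$.
This is trivial for $j=d$.
For the inductive step, each $j$-dimensional piece not in $G^{c\beta}$ has a relative interior point $y$ with $\phi(y)>c\beta$.
Push the part of $F^\beta$ in that piece radially from $y$ to the boundary.
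By~\eqref{eq:qc}, the motion stays in $F^{c\beta}$.

At $j=0$, the image lies in $G^{c^d\alpha}$.
Each point of $P$ is either in $G^\alpha$ or outside $F^\alpha$, so we may keep $P$ fixed too.
Thus $S^\alpha\subseteq F^\alpha\cup P$ is a $c^d$-equivalence.
\end{proof}

\begin{lemma}\label{lem:size}
Let $P$ be tight, and let $(j,b)$ be $(1,0)$ with $d\ge3$, or $(2,2)$ with $d\ge36$, or $(3,10^6)$ with $d\ge10^{12}$.
Then $\{S^\alpha\}$ has $O(n\,\e^{-(d-j)}\log^3(1/\e))$ simplices.
\end{lemma}
\begin{proof}
Let $k=\lfloor d/(b+1)\rfloor$.
By general position, a face of codimension $i$ of the cell of $z$ lies in at most $i+1$ cells.
So it is cut by at most $(i+1)b$ families of $O(\tau(z))$ parallel hyperplanes.
If $i\ge k$, then its dimension is at most $d-k$, and if $i<k$, then $(i+1)b\le d-k$.
In both cases it has $O(\tau(z)^{d-k})$ pieces.
Each piece is contained in $O(1)$ others, so the number of simplices is
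\begin{equation}\label{eq:integral}
  O\Bigl(\sum_z\tau(z)^{d-k}\Bigr)=O\Bigl(\int_\Omega(\e\phi)^{-d}\,\tau^{-k}\Bigr).
\end{equation}

For dyadic $\alpha$, let $\Omega_\alpha=\{z\in\Omega\mid\alpha\le\phi(z)<2\alpha\}$.
Let $Q_\alpha$ be a maximal $\e\alpha/4$-separated subset of $\{p\in P\mid\mu_p\le3\alpha\}$.
Fix $\alpha$ with $\Omega_\alpha\neq\emptyset$ and rescale so that $\alpha=1$.
Let $f$ be the distance to $Q=Q_1$, and let $m=|Q|$.

Suppose that $z\in\Omega_1$ and $r(z)<\rho\le1/10$.
Then $B(z,\rho)$ is not simple, and on this ball $0.9\le\phi\le2.1$ and $f\le\phi+\e/4$.
For any dip in the ball, we claim that $f(x^\pm)\ge\phi(x^\pm)$.
Otherwise, say, $\|x^+-p\|<\phi(x^+)$ for some $p$, which forces $\phi(x^+)=\mu_p$.
Then $x\in\ball(p,2\mu_p)$, so $\phi(x)\ge\phi(x^+)$, a contradiction.
Hence $f(x^\pm)>f(x)+\e/2$ and $1/2\le f(z)\le3$.
So $z$ is $b$-rough with $\eta=\eta_0\e/(4\rho)\le\eta_0$.

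By Proposition~\ref{prop:rough}, for $\e/4\le\rho\le1/10$,
\[
  \vol\{z\in\Omega_1\mid r(z)<\rho\}=O\bigl(m\rho^j(\rho/\e)^{C}\log^{j-1}(1/\e)\bigr),
\]
where $C=2$, $9$, or $144001$ for $j=1$, $2$, or $3$.
For $1/10<\rho\le1$ the same bound holds because $\vol\Omega_1=O(m)$.
Summing over the dyadic values $t$ of $\rho/\e$, we find that $\Omega_1$ contributes
\[
  O\Bigl(m\,\e^{j-d}\log^{j-1}(1/\e)\sum_t t^{\,j+C-k}\Bigr)=O\bigl(m\,\e^{j-d}\log^2(1/\e)\bigr)
\]
to~\eqref{eq:integral}.
Here we used that $k>j+C$, except when $d=3$ and $j=1$, where equality holds and the sum is $O(\log(1/\e))$.

It remains to show that $\sum_\alpha|Q_\alpha|=O(n\log(1/\e))$.
Keep $\alpha=1$, so that $\diam P=\Omega(1)$.
For each $p\in Q$, there is a $q\in P$ with $\e/4\le\|p-q\|\le12$.
Otherwise $P\cap\ball(p,12)$ would be a proper subset with at least two points, diameter at most $\e/2$, and gap at least $11$, contrary to tightness.
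Fix a greedy permutation of $P$.
Let $p'$ and $q'$ be points of insertion radius at least $\e/10$ at distance less than $\e/10$ from $p$ and $q$.
The map $p\mapsto p'$ is injective, and $0<\|p'-q'\|\le13$.
Charge $p$ to $p'$ if the insertion radius of $p'$ is at most $26$.
Otherwise charge it to $q'$, whose insertion radius is then at most $13$.
Points of insertion radius greater than $26$ are more than $26$ apart, so no point is charged more than twice.

Undoing the rescaling, $|Q_\alpha|$ is at most twice the number of insertion radii in $[\e\alpha/10,26\alpha]$.
Each insertion radius lies in $O(\log(1/\e))$ of these intervals.
\end{proof}

\subsection{Removing Isolated Clusters}

Now let $P$ be arbitrary.
A \emph{cluster} is a nonempty set $T\subseteq P$ with $\diam T\le\e\gap_P(T)$.
If two clusters intersect and neither contains the other, then the gap of each is at most the diameter of the other, which is impossible.
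So the clusters form a tree whose root is $P$ and whose leaves are the singletons.
Each singleton represents itself, and every other cluster inherits its \emph{representative} from one of its children.
For each non-singleton cluster $T$, let $P_T$ be the set of representatives of its children.
Then $\sum_T|P_T|\le2n$.

\begin{lemma}\label{lem:clusters}
Each $P_T$ is tight, and the reduced barcode of $\{P^\alpha\}$ is a $(1+2\e)$-approximation to the union of the reduced barcodes of the filtrations $\{P_T^\alpha\}$.
\end{lemma}
\begin{proof}
Suppose that $U\subset P_T$ violates tightness, and let $U'$ be the union of the corresponding children of $T$.
The distance between points of different children is within a factor $1\pm2\e$ of the distance between their representatives.
So $\diam U'\le2\diam U\le\e\gap_T(U')$.
Also $\diam U'\le\diam T\le\e\gap_P(T)$.
Thus $U'$ is a cluster strictly between $T$ and its children, a contradiction.

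Let $H^\alpha=\bigcup_T\cech_\alpha(P_T)\subseteq\cech_\alpha(P)$.
These complexes are glued along single vertices in the pattern of a tree, so the reduced homology of $H^\alpha$ is the direct sum of theirs.
Fix $\alpha$, and call a cluster \emph{absorbed} if its gap is at most $2\alpha$.
Subclusters of an absorbed cluster are absorbed.
Let $\pi$ send each maximal absorbed cluster to its representative and fix all other points.
It moves points by at most $2\e\alpha$.

Let $\sigma\in\cech_\alpha(P)$ have at least two vertices, and let $T$ be the smallest cluster containing it.
The children of $T$ that meet $\sigma$ are absorbed, so $\pi(\sigma)$ is a single vertex or a subset of $P_T$.
Also $\sigma\cup\pi(\sigma)\in\cech_{(1+2\e)\alpha}(P)$.
So $\pi$ maps $\cech_\alpha(P)$ to $H^{(1+2\e)\alpha}$, and it is contiguous to the inclusion in $\cech_{(1+2\e)\alpha}(P)$.

In $H^\alpha$, a maximal absorbed cluster spans a tree of full simplices, attached to the rest only at its representative.
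The map $\pi$ collapses these trees and fixes everything else, so on $H^\alpha$ it is homotopic to the identity.
Therefore $H^\alpha\subseteq\cech_\alpha(P)$ is a $(1+2\e)$-equivalence.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in $\R^d$ with any convex metric, and let $0<\e\le1/2$.
There is a simplicial filtration whose barcode is a $(1+\e)$-approximation to that of the offsets $\{P^\alpha\}$, in all homological dimensions, and whose total number of simplices is
\[
  O\bigl(n\,\e^{-\chi}\log^3(1/\e)\bigr),\qquad\text{where}\quad
  \chi=\begin{cases}d-3&\text{if }d\ge10^{12},\\ d-2&\text{if }36\le d<10^{12},\\ d-1&\text{if }3\le d<36.\end{cases}
\]
The implied constant depends only on $d$, and not on the metric or the spread of $P$.
\end{theorem}
\begin{proof}
Build the filtration $\{S^\alpha\}$ for each set $P_T$, and glue these along their shared representatives, which are vertices born at time $0$.
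The reduced homology of the result is the direct sum of that of the parts.
By Lemmas~\ref{lem:push} and~\ref{lem:clusters}, its barcode is a $(1+O(\e))$-approximation.
The size bound follows from Lemma~\ref{lem:size}.
Dividing $\e$ by a constant completes the proof.
\end{proof}

\section{Lower Bounds}

Each bar of a simplicial filtration is created by its own simplex.
So a $(1+\e)$-approximate filtration needs at least one simplex for each bar of the offsets whose ratio of death to birth exceeds $1+\e$.
We produce many such bars by surrounding a flat of codimension two with $d-2$ families of ridges.

\begin{theorem}\label{thm:lower}
For each $d\ge4$, there is a polyhedral norm on $\R^d$ with the following property.
For all sufficiently small $\e$ and all $n\ge d/\e$, there is a set of $n$ points for which every $(1+\e)$-approximate simplicial filtration has $\Omega(n\,\e^{-(d-3)})$ simplices.
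\end{theorem}
\begin{proof}
Let $k=d-2$, and let $u_i=(\cos(i\pi/k),\sin(i\pi/k))$ for $i=1,\ldots,k$.
On $\R^2\times\R^k$, define the norm
\[
  \|(y,z)\|:=\max_i\bigl(|\ip{u_i}y|+|z_i|\bigr).
\]
Put $c=(1-\cos(\pi/k))/3$, $N=\lfloor c/(4\e)\rfloor$, and $t=c/N$.
Let $e_1,\ldots,e_k$ be the standard basis of $\R^k$.
Let $P$ consist of the $2k(N+1)\le d/\e$ points $(\pm u_i,jte_i)$ with $1\le i\le k$ and $0\le j\le N$.

Suppose that $|y|\le c$ and $z\in[0,c]^k$.
In the distance from $(y,z)$ to $(\pm u_i,jte_i)$, the $i$th term is $1\mp\ip{u_i}y+|z_i-jt|\ge1-c$.
Every other term is at most $\cos(\pi/k)+2c=1-c$.
So the distance from $(y,z)$ to $P$ is
\[
  f(y,z)=1+\min_i\Bigl(\min_j|z_i-jt|-|\ip{u_i}y|\Bigr).
\]
Divide $[0,c]^k$ into $N^k$ cubes of side $t$, and take the product of each with the disk $|y|\le c$.
At the center of such a cell, $f=1+t/2$.
On its boundary $f\le1$, because either some $z_i$ is a multiple of $t$, or $|y|=c$ and some $|\ip{u_i}y|\ge c/2\ge t/2$.

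So the $N^k$ boundary spheres lie in $P^1$, while the centers avoid $P^\alpha$ for all $\alpha<1+t/2$.
Winding numbers about the centers show that the spheres are independent in $H_{d-1}(P^\alpha)$ for $1\le\alpha<1+t/2$.
Since $t/2\ge2\e$, there are $N^k=\Omega(\e^{-(d-2)})$ bars of ratio at least $1+2\e$.
To get $n$ points, take $\Omega(n\e)$ copies of $P$ far apart, and put any remaining points far from all of them.
\end{proof}

The exponent $d-3$ cannot hold for $d=3$.
The example is a variant of the linked circles in~\cite{ep}, with a norm chosen to fit it.

\begin{proposition}\label{prop:three}
There is a norm on $\R^3$ for which $\Omega(n\,\e^{-1/2})$ simplices can be necessary, for all sufficiently small $\e$ and all $n\ge\e^{-1/2}$.
\end{proposition}
\begin{proof}
Let the unit ball be $\{(y,z)\in\R^2\times\R\mid|z|+2|y|^2\le1\}$.
Take the points $a_s=(s,0,1-s^2)$ and $b_t=(0,t,t^2-1)$, where $s$ and $t$ range over $\{1,\ldots,N\}/(10N)$.
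Then $\|a_s-b_t\|=2$, so $\cech_1$ contains a complete bipartite graph.

Let $1\le\alpha\le2$, and let $(y,z)$ lie in $\ball(a_s,\alpha)\cap\ball(b_t,\alpha)$.
Adding the two defining inequalities gives $|y-(s/2,t/2)|^2=O(\alpha-1)$.
So for a small constant $c>0$ and $\alpha\le1+c/N^2$, no edge $a_sb_t$ lies in a triangle of $\cech_\alpha$.
Hence the $(N-1)^2$ independent cycles of the graph remain independent up to that scale.
Choose $N=\Theta(\e^{-1/2})$ with $c/N^2>\e$ and $2N\le n$, and take distant copies as before.
\end{proof}

\section{Conclusion}

For convex metrics in every sufficiently large dimension, we determined the optimal size of a $(1+\e)$-approximation to the offsets filtration up to logarithmic factors in $1/\e$.
It is $n\,\e^{-(d-3)}$, and a single polyhedral norm attains the lower bound.
In the remaining dimensions $d\ge3$, we located the exponent to within $2$, and to within $1$ once $d\ge36$.
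We made no attempt to optimize the threshold $10^{12}$.
The smallest dimension from which the exponent equals $d-3$ remains open, as do the need for the logarithmic factors and the time required to build a filtration of this size.

\end{document}
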